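\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fe}{\mathfrak e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

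\title[Compressible Euler limit of the ES-BGK model]{Unconditional compressible Euler limit of the ES-BGK model for planar flows and polyatomic gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that finite-entropy solutions of the ellipsoidal BGK (ES-BGK) model converge, as the Knudsen number $\eps$ tends to zero, to any Lipschitz solution of the full compressible Euler equations away from vacuum. The only hypothesis is that the initial relative entropy $H(0)$ tends to zero, and we obtain $H(t)\le C(H(0)+\eps)$. The result covers the monatomic model with the correct Prandtl number in two space dimensions and the polyatomic model in three. No bound on higher moments, density or temperature is assumed. We avoid the cubic energy flux by a relative entropy whose weight depends on the size of the distribution function. The resulting collision term is controlled by a scale-invariant hypocoercive estimate that holds arbitrarily far from equilibrium. We also show that the entropy does not concentrate, uniformly in time and in $\eps$, and derive the acoustic limit without any restriction on the scaling.
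\end{abstract}

\maketitle
\tableofcontents
\noindent\textbf{keywords:} ES-BGK model; compressible Euler limit; relative entropy; hypocoercivity; acoustic limit.

\section{Introduction}\label{sec:intro}

This paper concerns the fluid limit $\eps\to0$ of the ellipsoidal BGK (ES-BGK) model
\begin{align}\label{eq:bgk}
\partial_tf+v\cdot\nabla_xf=\frac1\eps\bigl(G[f]-f\bigr),\qquad f(0)=f_0,
\end{align}
where $x\in\T^d=(\R/\mathbb Z)^d$, $v\in\R^n$ and $1\le d<n$. We regard $\R^d$ as the span of the first $d$ coordinate vectors of $\R^n$, and $x-tv$ stands for $x-t(v_1,\dots,v_d)$. The macroscopic fields are
\begin{align*}
\rho=\int f\,dv,\qquad \rho U=\int vf\,dv,\qquad \rho\Theta=\int(v-U)\otimes(v-U)f\,dv,\qquad T=\frac{\tr\Theta}{n}.
\end{align*}
The relaxation state is the Gaussian
\begin{align*}
G[f]=\frac{\rho}{\sqrt{\det(2\pi\cT)}}\exp\Bigl(-\frac12(v-U)^T\cT^{-1}(v-U)\Bigr),\qquad \cT=\cL\Theta,
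\end{align*}
with $G[f]=0$ where $\rho=0$. Here $\cL$ is a linear map on symmetric $n\times n$ matrices such that, for some $\lambda_0<1$,
\begin{align}\label{eq:L}
\cL I=I,\qquad \tr\cL B=\tr B,\qquad \cL B\ge0\ \text{ if }B\ge0,\qquad |\cL B|\le\lambda_0|B|\ \text{ if }\tr B=0.
\end{align}
Besides the classical BGK model $\cL\Theta=TI$, this class contains the two models that motivate our work.\begin{enumerate}[label=(\alph*)]
\item \emph{Monatomic gas in planar flow.} Take $n=3$, $d\le2$ and $\cL\Theta=(1-\nu)TI+\nu\Theta$ with $-1/2\le\nu<1$ \cite{Hol,ALPP}. The endpoint $\nu=-1/2$ gives the correct Prandtl number $2/3$.
\item \emph{Polyatomic gas in three dimensions} \cite{ALPP}. Take $d=3$ and $n=3+\delta$, where $\delta\in\mathbb N$ is the number of internal degrees of freedom. Write $v=(v',\zeta)$ and let $f$ be radial in $\zeta\in\R^\delta$, so that $|\zeta|^2/2$ is the internal energy. Let $\Theta'$ be the upper $3\times3$ block of $\Theta$, and let $T_{\rm tr}$, $T_{\rm int}$ be the means of the first $3$ and the last $\delta$ diagonal entries. Then
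\begin{align*}
\cL\Theta=\theta TI+(1-\theta)\operatorname{diag}\bigl((1-\nu)T_{\rm tr}I_3+\nu\Theta',\ T_{\rm int}I_\delta\bigr),\qquad 0<\theta\le1,\quad -\tfrac12\le\nu<1 .
\end{align*}
The choice $\delta=2$, $\nu=-1/2$, $\theta=1/5$ describes a diatomic gas with Prandtl number $5/7$.
\end{enumerate}
Formally, $f$ converges to the Maxwellian $\bar M=\bar\rho(2\pi\bar T)^{-n/2}\exp(-|v-\bar U|^2/2\bar T)$ whose fields solve the full compressible Euler system with adiabatic exponent $1+2/n$:
\begin{align}\label{eq:euler}
\begin{split}
&\partial_t\bar\rho+\dv(\bar\rho\bar U)=0,\qquad
\bar\rho(\partial_t+\bar U\cdot\nabla)\bar U+\nabla(\bar\rho\bar T)=0,\\
&(\partial_t+\bar U\cdot\nabla)\bar T+\tfrac2n\bar T\dv\bar U=0.
\end{split}
\end{align}
The ES-BGK model was designed to reproduce gas dynamics. Yet the estimates behind its large-data existence theory, including those of \cite{JP} at the correct Prandtl number, grow like $e^{Ct/\eps}$ and give no information on this limit. Our aim is to justify \eqref{eq:euler} for large solutions.

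\subsection{The energy flux and the entropy flux}
The time derivative of the relative entropy of $f$ with respect to $\bar M$ contains $\int|v|^2v\cdot\nabla(1/\bar T)f$. Neither the energy nor the entropy controls this cubic moment, and this is the classical obstruction to the Euler limit \cite{OVY,SR09}. If the relative entropy is multiplied by $\bar T$, the cubic moment disappears, but the entropy flux $\int v\cdot\nabla\bar T\,f\ln f$ takes its place. It is uncontrolled where $|v|$ and $f$ are both large. For the Euler system itself one can appeal to the minimum principle for the entropy \cite{BF}. No such principle is available for \eqref{eq:bgk}.

We use the weight $\bar T$ where $f$ is moderate and a constant weight where $f$ is very large. The transition takes place while $\ln f$ runs through an interval of length $L$. Both fluxes are then harmless. The price is a collision term
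\begin{align}\label{eq:price}
\frac1\eps\iiint a(t,x)\bigl(\beta(G[f])-\beta(f)\bigr)\,dv\,dx\,dt,
\end{align}
where $a\ge0$ and $\beta$ is a convex function that retains only the top of $y\ln y$. This term has no sign, and it is linear in $f-G[f]$. The entropy dissipation alone bounds it by $\eps^{-1/2}$. In the Chapman--Enskog expansion it contains the product of the heat flux and the \emph{density} gradient, which is not dissipated.

The core of the paper is a proof that \eqref{eq:price} is nevertheless at most $C/L$ times the dissipation, up to terms that can be absorbed. It rests on three observations.
\begin{enumerate}
\item Since $d<n$, all particles that differ only in $v_n$ follow the same trajectory. Hence the dissipation controls the change of temperature along a free flight, and $\sqrt{G[f]}$ can be split according to the thermal speed $r$ into pieces that are almost transported.
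\item Each piece is Gaussian in $v$ at the scale $r$. A linear commutator estimate then controls its spatial increments at the scale of the mean free path $\eps r$. The constant does not depend on the density, the bulk velocity or $r$.
\item The linear part of \eqref{eq:price} is orthogonal to cubic polynomials. After integration in $x$ it is therefore quadratic in those increments.
\end{enumerate}

\subsection{Main results}
We use the following notation.
\begin{itemize}
\item $\la v\ra=(1+|v|^2)^{1/2}$ and $\|f\|_{L^1_2}=\iint\la v\ra^2|f|\,dv\,dx$. The norms of $L^2(dx\,dv)$ and $L^2(dv)$ are $\|\cdot\|$ and $\|\cdot\|_v$. For matrices, $|\cdot|$ is the Frobenius norm.
\item $S_\tau g(x,v)=g(x-\tau v,v)$ is free transport.
\item $G=G[f]$, and $M=M[f]$ is the Maxwellian with fields $(\rho,U,T)$. The Maxwellian with fields $(1,0,1)$ is $\mu$.
\item $h(y|z)=y\ln(y/z)-y+z$. Recall that $h(y|z)\ge(\sqrt y-\sqrt z)^2$. We set
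\begin{align*}
H(t)=\iint h(f|\bar M)\,dv\,dx,\qquad D(t,x)=\int(f\ln f-G\ln G)\,dv .
\end{align*}
\item The reference fields satisfy, for some $A\ge1$,
\begin{align}\label{eq:ref}
A^{-1}\le\bar\rho,\bar T\le A,\qquad|\bar U|\le A,\qquad \|\nabla_x(\bar\rho,\bar U,\bar T)\|_{L^\infty}\le\kappa\le A .
\end{align}
\item Unless stated otherwise, positive constants $c$, $C$ depend only on $n$, $\lambda_0$ and $A$. Constants $C_L$ may also depend on $L$.
\end{itemize}

\begin{definition}
A nonnegative $f\in C([0,T_*];L^1_2)$ is a \emph{mild solution} of \eqref{eq:bgk} if $\sup_t\iint f|\ln f|\,dv\,dx<\infty$ and
\begin{align*}
f(t)=e^{-t/\eps}S_tf_0+\frac1\eps\int_0^te^{-(t-\sigma)/\eps}S_{t-\sigma}G[f(\sigma)]\,d\sigma,\qquad0\le t\le T_*.
\end{align*}
\end{definition}

The bounds in this definition are only qualitative. Mild solutions exist for all times for arbitrarily large data under weighted boundedness and non-vacuum conditions; see \cite{PP,Yun}, \cite{JP} for $\nu=-1/2$, and \cite{PY} for polyatomic gases. Our results apply to every mild solution, with or without vacuum.

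\begin{theorem}\label{thm:euler}
Let $1\le d<n$ and assume \eqref{eq:L}. Let $(\bar\rho,\bar U,\bar T)$ be a Lipschitz solution of \eqref{eq:euler} on $[0,T_*]\times\T^d$ satisfying \eqref{eq:ref}. There is $C=C(n,\lambda_0,A,T_*)$ such that, for $0<\eps\le1$, every mild solution of \eqref{eq:bgk} satisfies
\begin{align}\label{eq:main}
\sup_{0\le t\le T_*}H(t)+\frac1\eps\int_0^{T_*}\!\!\int D\,dx\,dt\le C\bigl(H(0)+\eps\kappa^2\bigr).
\end{align}
Moreover, $\|f(t)-\bar M(t)\|_{L^1_2}\le C(\sqrt{H(t)}+H(t))$. In particular, if $f^\eps$ are mild solutions whose initial relative entropy tends to zero with $\eps$, then $f^\eps\to\bar M$ in $C([0,T_*];L^1_2)$.
\end{theorem}

The estimate of \eqref{eq:price} also yields a substitute for the minimum principle. It does not refer to an Euler solution, so it remains valid after shocks have formed.

\begin{theorem}\label{thm:tail}
Let $1\le d<n$ and assume \eqref{eq:L}. There are $K_0$ and $C$, depending only on $n$ and $\lambda_0$, such that every mild solution satisfies, for all $t$, all $\eps>0$ and all $K\ge K_0$,
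\begin{align*}
\iint_{\{\ln f(t)>K\}}f(t)\ln f(t)\,dv\,dx\le\frac CK\iint\Bigl(h(f_0|\mu)+f_0(\ln_+f_0)^2\Bigr)dv\,dx .
\end{align*}
\end{theorem}

Finally, the factor $\kappa^2$ in \eqref{eq:main} gives the acoustic limit in the whole range predicted by formal asymptotics.

\begin{corollary}\label{cor:acoustic}
Let $1\le d<n$ and assume \eqref{eq:L}. Let $(\varrho,w,\phi)$ be a smooth solution on $[0,T_*]\times\T^d$ of
\begin{align*}
\partial_t\varrho+\dv w=0,\qquad\partial_tw+\nabla(\varrho+\phi)=0,\qquad\partial_t\phi+\tfrac2n\dv w=0 .
\end{align*}
Let $\gamma_\eps>0$ tend to zero at any rate. Let $f^\eps$ be mild solutions such that the relative entropy of $f^\eps_0$ with respect to the Maxwellian with fields $(1,0,1)+\gamma_\eps(\varrho,w,\phi)|_{t=0}$ is $o(\gamma_\eps^2)$. Then
\begin{align*}
\frac{f^\eps-\mu}{\gamma_\eps}\longrightarrow\Bigl(\varrho+w\cdot v+\phi\,\frac{|v|^2-n}2\Bigr)\mu\qquad\text{in }C([0,T_*];L^1_2).
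\end{align*}
\end{corollary}

\begin{remark}
We do not treat genuinely three-dimensional flows of a monatomic gas, that is, $d=n$. The condition $d<n$ expresses that the $d$-dimensional flow has positive bulk viscosity. When $d=n$, the function $\exp(-|v|^2-|x-tv|^2)$ solves \eqref{eq:bgk} on $\R^n\times\R^n$ with $D=0$, although its temperature varies along free flights. So the first observation above fails. Also, as in \cite{JP}, the collision frequency is constant.
\end{remark}

\subsection{Literature review}
Weak solutions of the BGK model were constructed by Perthame \cite{Per}, and unique bounded solutions by Perthame and Pulvirenti \cite{PP}. The $H$-theorem for the ES-BGK model is due to Andries, Le Tallec, Perlat and Perthame \cite{ALPP}, and a quantitative version at $\nu=-1/2$ is in \cite{KLY}. Jeong and Park \cite{JP} extended the theory of \cite{PP} to $\nu=-1/2$ by means of anisotropic moment estimates.

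The classical derivations of the compressible Euler system from the Boltzmann equation are perturbative. They concern analytic data near equilibrium \cite{Nis}, or data close in strong norms to a truncated Hilbert expansion \cite{Caf,GJJ}. For large weak solutions the incompressible limits are well understood; see \cite{SR03} for the BGK model and \cite{GSR,SR09} for the Boltzmann equation. The acoustic limit for renormalized solutions of the Boltzmann equation was initiated in \cite{BGL} and established for amplitudes $O(\sqrt\eps)$ in \cite{JLM}. The compressible Euler limit for such solutions is presented as an open problem in \cite[Chapter 6]{SR09}.

The relative entropy method goes back to Dafermos \cite{Daf} and, for hydrodynamic limits, to Yau \cite{Yau}. Olla, Varadhan and Yau \cite{OVY} removed the cubic moment by modifying the kinetic energy. Berthelin and Vasseur \cite{BV} obtained multidimensional isentropic gas dynamics, which has no energy equation. The closest work to ours is that of Alves \cite{Alv}, who derives the full Euler system from the BGK model for smooth families of solutions that are assumed to obey a priori bounds. To our knowledge, Theorem~\ref{thm:euler} is the first derivation of the full Euler system in more than one space dimension, from a kinetic equation with Maxwellian equilibria, that assumes only convergence of the initial relative entropy.

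Several of our tools are borrowed. Weighting the relative entropy by the reference temperature is the relative energy method of fluid dynamics \cite{FN,BF}. Working with $\sqrt f$ is customary in incompressible limits \cite{GSR}. The multiplier in Proposition~\ref{prop:comm} is of the kind used by Jabin, Lin and Tadmor \cite{JLT} for averaging lemmas, and is a bounded version of the mixed term of hypocoercivity \cite{Vil}.

\medskip
Section~\ref{sec:pointwise} collects estimates in the velocity variable. Section~\ref{sec:scale} proves two transport estimates at a fixed thermal speed. In Section~\ref{sec:key} we sum them over all thermal speeds and bound \eqref{eq:price}. Section~\ref{sec:proofs} contains the proofs of the main results.

\section{Entropy estimates and the geometry of Gaussians}\label{sec:pointwise}

In this section $(t,x)$ is fixed, and $f=f(v)\ge0$ has finite energy and entropy and positive mass. Then $\Theta>0$, since $f$ is not carried by a hyperplane, and $\cT>0$ by \eqref{eq:L}. We begin with a version of the entropy production estimates of \cite{ALPP,KLY}.

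\begin{lemma}\label{lem:D}
We have $\|\sqrt f-\sqrt G\|_v^2+\|\sqrt f-\sqrt M\|_v^2+\rho\,|\Theta/T-I|^2\le CD$.
\end{lemma}

\begin{proof}
By scaling, assume $T=1$. Let $G_\Theta$ be the Gaussian with mass $\rho$, mean $U$ and covariance $\Theta$. Then
\begin{align*}
D=\int h(f|G_\Theta)\,dv+\frac\rho2\ln\frac{\det\cT}{\det\Theta}.
\end{align*}
Let $(\theta_j,e_j)$ and $(\theta_i',e_i')$ be orthonormal eigenpairs of $\Theta$ and $\cT$. Then $\theta_i'=\sum_jB_{ij}\theta_j$ with $B_{ij}=e_i'\cdot\cL(e_j\otimes e_j)e_i'$, and $(B_{ij})$ is doubly stochastic by \eqref{eq:L}. The function $\ln y+y^2/(2n^2)$ is concave on $(0,n]$. Jensen's inequality gives
\begin{align*}
\ln\frac{\det\cT}{\det\Theta}\ge\frac{|\Theta|^2-|\cT|^2}{2n^2}=\frac{|\Theta-I|^2-|\cL(\Theta-I)|^2}{2n^2}\ge\frac{1-\lambda_0^2}{2n^2}|\Theta-I|^2 .
\end{align*}
Thus $\|\sqrt f-\sqrt{G_\Theta}\|_v^2+\rho|\Theta-I|^2\le CD$. Finally,
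\begin{align*}
\|\sqrt{G_\Theta}-\sqrt M\|_v^2+\|\sqrt G-\sqrt M\|_v^2\le C\rho|\Theta-I|^2 .
\end{align*}
This follows from the mean value theorem if $|\Theta-I|\le1/2$, and is trivial otherwise.
\end{proof}

\subsection{Truncation of the entropy}
Fix $s_0=s_0(n,A)\ge0$ such that $e^{s_0}\ge20\sup\bar M$. Fix a smooth nondecreasing $\chi_1$ with $\chi_1=0$ on $(-\infty,0]$, $\chi_1=1$ on $[1,\infty)$ and $\chi_1'\le2$. For $L\ge1$ define
\begin{align*}
\chi(y)=\int_{-\infty}^y\chi_1\Bigl(\frac{z-s_0}L\Bigr)dz,\qquad\beta(y)=\int_0^y\chi(\ln z)\,dz .
\end{align*}
Then $0\le\chi'\le1$ and $0\le\chi''\le2/L$. The function $\beta$ vanishes on $[0,e^{s_0}]$, and $0\le\beta''(y)\le1/y$, with equality on the right for $y\ge e^{s_0+L}$. In particular,
\begin{align}\label{eq:betah}
0\le\beta(y)\le h(y|\bar M).
\end{align}

We write a Gaussian with mean $U$ and covariance $\Sigma$ as
\begin{align*}
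\Gamma=e^{s-Q},\qquad Q=\tfrac12(v-U)^T\Sigma^{-1}(v-U),
\end{align*}
and call $s\in\R$ its \emph{level}. Under the probability density $\Gamma/\int\Gamma$, the law of $Q$ is always proportional to $q^{n/2-1}e^{-q}dq$. Let $\E$ be the corresponding expectation. For $s,q\in\R$ set
\begin{align*}
\ell(s,q)=\chi(s-q)+\lambda(s)q+\lambda_1(s),
\end{align*}
where $\lambda$ and $\lambda_1$ are determined by $\E[\ell(s,Q)]=\E[Q\ell(s,Q)]=0$.

\begin{lemma}\label{lem:ell}
We have $\lambda\ge0$, and $\ell(s,q)=0$ if $s\le s_0$ and $q\ge0$. For all $s,q\in\R$,
\begin{align}\label{eq:ell}
|\ell|+|\partial_s\ell|+|\partial_q\ell|\le\frac CL(1+q^2),\qquad\ell\ge-\frac CL .
\end{align}
Moreover, $\int P(v)\ell(s,Q)\Gamma\,dv=0$ for every Gaussian $\Gamma=e^{s-Q}$ and every polynomial $P$ of degree at most three.
\end{lemma}

\begin{proof}
The function $\ell(s,\cdot)$ is obtained from $\chi(s-q)-\chi(s)+\chi'(s)q$ by subtracting its orthogonal projection onto the span of $1$ and $q$. By Taylor's formula, this function and its first derivatives are $O((1+q^2)/L)$. It vanishes for $s\le s_0$, $q\ge0$. This gives the vanishing of $\ell$ and the first bound in \eqref{eq:ell}.

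Integration by parts gives $\E[Q\,\partial_q\ell]=\E[(Q-n/2)\ell]=0$. Hence $\lambda=\frac2n\E[Q\chi'(s-Q)]\in[0,\chi'(s)]$, and $\partial_q\ell(s,0)\le0$. By convexity, $\ell(s,q)\ge\ell(s,0)\ge-C/L$ for $q\le0$. For $q\ge0$ we use $\partial_q\ell(s,Q)\le\partial_q\ell(s,q)+\frac2L(Q-q)_+$. Multiplying by $Q$ and taking the expectation, we find $\partial_q\ell(s,q)\ge-CL^{-1}e^{-q/2}$. Integration in $q$ proves the second bound.

In the variable $z=\Sigma^{-1/2}(v-U)$, the function $\ell\,\Gamma$ is radial and orthogonal to $1$ and $|z|^2$. It is therefore orthogonal to all polynomials of degree at most three.
\end{proof}

The next proposition isolates the linear part of \eqref{eq:price}. No large-velocity remainder appears.

\begin{proposition}\label{prop:lin}
Writing $G=e^{s-Q}$, we have
\begin{align*}
\int\bigl(\beta(G)-\beta(f)\bigr)dv\le-2\int\ell(s,Q)\sqrt G\sqrt f\,dv+\frac CLD .
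\end{align*}
\end{proposition}

\begin{proof}
Put $b(z)=\int_0^{z^2}\ell(s,s-\ln y)\,dy$. Then $\beta(y)-b(\sqrt y)-\lambda y\ln y$ is a multiple of $y$. Since $f$ and $G$ have the same mass,
\begin{align*}
\int\bigl(\beta(G)-\beta(f)\bigr)dv=-\lambda D+\int\bigl(b(\sqrt G)-b(\sqrt f)\bigr)dv .
\end{align*}
With $q=s-2\ln z$ we have $b'(z)=2z\ell(s,q)$. Using $\partial_q^2\ell\le2/L$ and \eqref{eq:ell},
\begin{align*}
b''(z)=2\ell(s,q)-4\partial_q\ell(s,q)\ge2\ell(s,q-2)-\frac8L\ge-\frac CL .
\end{align*}
Consequently,
\begin{align*}
b(\sqrt G)-b(\sqrt f)\le-2\ell(s,Q)\sqrt G\,(\sqrt f-\sqrt G)+\frac CL(\sqrt f-\sqrt G)^2 .
\end{align*}
Now integrate, and use $\lambda D\ge0$, $\int\ell\,G\,dv=0$ and Lemma~\ref{lem:D}.
\end{proof}

\subsection{Decomposition according to the thermal speed}
For a Gaussian $\Gamma$ with covariance $\Sigma$, let $\vartheta=1/(\Sigma^{-1})_{nn}$. This is the variance of the restriction of $\Gamma$ to any line parallel to the $v_n$-axis. Fix smooth functions $\omega,\omega_1\ge0$ on $(0,\infty)$ with
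\begin{align*}
\mathbf 1_{[e^{-2},e^2]}\le\omega\le\mathbf 1_{[e^{-3},e^3]},\qquad\operatorname{supp}\omega_1\subset[e^{-1},e],\qquad\int_0^\infty\omega_1(r)\frac{dr}r=1 .
\end{align*}
For $r>0$ define $W_r\Gamma=\omega(\sqrt\vartheta/r)\sqrt\Gamma$, and $W_r0=0$.

\begin{lemma}\label{lem:line}
Let $\Gamma,\Gamma'$ be Gaussians, and fix $v_1,\dots,v_{n-1}$. Then
\begin{align}
\min\bigl\{1,|\ln(\vartheta/\vartheta')|^2\bigr\}\int\Gamma\,dv_n&\le C\int(\sqrt\Gamma-\sqrt{\Gamma'})^2dv_n,\label{eq:line1}\\
\int_0^\infty\!\!\int(W_r\Gamma-W_r\Gamma')^2dv_n\frac{dr}r&\le C\int(\sqrt\Gamma-\sqrt{\Gamma'})^2dv_n.\label{eq:line2}
\end{align}
Estimate \eqref{eq:line2} also holds if $\Gamma$ or $\Gamma'$ is zero.
\end{lemma}

\begin{proof}
Let $m,m'$ be the integrals of $\Gamma,\Gamma'$ on the line, and let $b=(2\sqrt{\vartheta\vartheta'}/(\vartheta+\vartheta'))^{1/2}$. A Gaussian integration gives $\int\sqrt{\Gamma\Gamma'}\,dv_n\le b\sqrt{mm'}$. Thus $\int(\sqrt\Gamma-\sqrt{\Gamma'})^2dv_n\ge(1-b)(m+m')$, which implies \eqref{eq:line1}. Estimate \eqref{eq:line2} follows, because
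\begin{align*}
\int_0^\infty\bigl|\omega(\sqrt\vartheta/r)-\omega(\sqrt{\vartheta'}/r)\bigr|^2\frac{dr}r\le C\min\bigl\{1,|\ln(\vartheta/\vartheta')|^2\bigr\}
\end{align*}
and $\int\omega^2\,dr/r<\infty$.
\end{proof}

Let $\cC_r$ consist of $0$ and the square roots of all Gaussians with $e^{-8}r^2I\le\Sigma\le e^8r^2I$. The mass and the mean are arbitrary. For $p=\sqrt{e^{s-Q}}\in\cC_r$ put
\begin{align*}
\Lambda_r(p)=\omega_1(\sqrt\vartheta/r)\,\ell(s,Q)\,p,\qquad\Lambda_r(0)=0 .
\end{align*}
We also localize in the mean $U_p$ of $p^2$. Fix $0\le\varpi\in C_c^\infty(\R^n)$, supported in the unit ball and with integral one. For $w\in\R^n$ and $p\in\cC_1$ set
\begin{align*}
\Lambda^w(p)=\varpi(U_p-w)\Lambda_1(p),\qquad\text{so that}\qquad\Lambda_1(p)=\int\Lambda^w(p)\,dw .
\end{align*}
We write $|p|_w=\|\la v-w\ra^{-n-1}p\|_v$.

\begin{lemma}\label{lem:cone}
For $p,p'\in\cC_1$ and $w\in\R^n$,
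\begin{align}
\|\nabla_v(p-p')\|_v&\le C\|p-p'\|_v,\label{eq:c1}\\
\bigl\|\la v-w\ra^{n+3}\bigl(\Lambda^w(p)-\Lambda^w(p')\bigr)\bigr\|_v&\le CL^{-1}|p-p'|_w,\label{eq:c2}\\
\Bigl|\int(1,v-w)\,\Lambda^w(p)\,p'\,dv\Bigr|&\le CL^{-1}|p-p'|_w^2.\label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}
By translation and symmetry we may assume $w=0$, $p\ne0$ and $|U_p|\le1$. Then $|p|_0\ge c\|p\|_v$. Every $p''\in\cC_1$ satisfies
\begin{align*}
\|\nabla_vp''\|_v\le C\|p''\|_v,\qquad\|\la v\ra^{n+3}\Lambda^0(p'')\|_v\le CL^{-1}|p''|_0 .
\end{align*}
The second bound uses \eqref{eq:ell} and the fact that $\Lambda^0(p'')=0$ unless $|U_{p''}|\le1$.

Let $c_0$ be a small constant. Suppose first that $|p-p'|_0\ge c_0\|p\|_v$. Then $|p|_0+|p'|_0\le C|p-p'|_0$ and $\|p\|_v+\|p'\|_v\le C\|p-p'\|_v$. The three estimates follow from the bounds above.

Suppose now that $|p-p'|_0<c_0\|p\|_v$. The function $p'e^{-|v|^2}$ is again a Gaussian. Its moments of order at most two are bounded linear functionals of $p'$ for the norm $|\cdot|_0$. They determine the level, mean and covariance of $p'^2$ smoothly. Apply this to $p'/\|p\|_v$, noting that $p/\|p\|_v$ ranges over a compact family. For small $c_0$ we find that the parameters $(s,U,\Sigma)$ of $p^2$ and $p'^2$ differ by at most $C|p-p'|_0/\|p\|_v$. The mean value theorem and \eqref{eq:ell} give \eqref{eq:c1} and \eqref{eq:c2}.

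The first derivatives of $p'$ with respect to these parameters, evaluated at $p'=p$, are $p$ times polynomials of degree at most two. By Lemma~\ref{lem:ell}, the integral in \eqref{eq:c3} and its first derivatives therefore vanish at $p'=p$. Its second derivatives are $O(L^{-1}\|p\|_v^2)$. Taylor's formula proves \eqref{eq:c3}.
\end{proof}

\section{Transport estimates at a fixed thermal speed}\label{sec:scale}

In this section $x$ ranges over a $d$-dimensional torus of arbitrary side, with normalized measure. The constants do not depend on the side. We measure spatial increments at the scale $r$ by
\begin{align*}
[g]_r^2=r^{-d}\int_{\{y\in\R^d:|y|\le r\}}\|g(\cdot+y,\cdot)-g\|^2dy .
\end{align*}
By Plancherel's theorem, $[g]_r^2$ is comparable to $\sum_km(rk)\|g_k\|_v^2$, where $m(k)=\min\{|k|^2,1\}$ and $g_k$ are the Fourier coefficients of $g$ in $x$. We say that $g$ is $\cC_r$-valued if $g(x,\cdot)\in\cC_r$ for almost every $x$.

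The dilation $(x,v)\mapsto(x/r,v/r)$ commutes with free transport, preserves levels, and multiplies all the integrals below by the same factor. So it suffices to prove the next two propositions for $r=1$.

\begin{proposition}[Hypocoercivity]\label{prop:comm}
There is a self-adjoint operator $P_r$ on $L^2(dx\,dv)$, with $\|P_r\varphi\|\le C[\varphi]_r$, that has the following property. Let $g\in L^2(0,t_2;L^2)$ be $\cC_r$-valued for almost every $t$, and let $\psi\in C([0,t_2];L^2)$ solve $\partial_t\psi+v\cdot\nabla_x\psi=g-\psi$. Then
\begin{align*}
\int_0^{t_2}[g]_r^2\,dt\le C\int_0^{t_2}\|g-\psi\|^2dt+C\sum_{t\in\{0,t_2\}}\bigl|(P_r\psi(t),\psi(t))\bigr| .
\end{align*}
\end{proposition}

\begin{proof}
Let $\hat\psi(k,\eta)$ be the Fourier transform in $(x,v)$. Let $P_1$ be the multiplier
\begin{align*}
\varsigma(k,\eta)=\frac{m(k)}{|k|}\arctan\frac{k\cdot\eta}{|k|},\qquad\varsigma(0,\eta)=0 .
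\end{align*}
Then $|\varsigma|\le\frac\pi2\sqrt m$ and $m\la\eta\ra^{-2}\le k\cdot\nabla_\eta\varsigma\le1$. Since $(\partial_t-k\cdot\nabla_\eta)\hat\psi=\hat g-\hat\psi$, we have
\begin{align*}
\frac d{dt}(P_1\psi,\psi)+\sum_k\int(k\cdot\nabla_\eta\varsigma)|\hat\psi|^2d\eta=2(P_1\psi,g-\psi)\le C\bigl([g]_1+\|g-\psi\|\bigr)\|g-\psi\| .
\end{align*}
It remains to remove the weight $\la\eta\ra^{-2}$, and here the Gaussian form of $g$ enters. Apply \eqref{eq:c1} to $g(x+y,\cdot)$ and $g(x,\cdot)$, and integrate in $x$ and $y$. This gives $\sum_k\int m\la\eta\ra^2|\hat g|^2d\eta\le C[g]_1^2$. By the Cauchy--Schwarz inequality,
\begin{align*}
[g]_1^2\le C\sum_k\int m\la\eta\ra^{-2}|\hat g|^2d\eta\le C\sum_k\int(k\cdot\nabla_\eta\varsigma)|\hat\psi|^2d\eta+C\|g-\psi\|^2 .
\end{align*}
Combine the two displays, integrate in time and use Young's inequality.
\end{proof}

The second estimate says that $\Lambda_r$ detects only the quadratic effect of a free flight.

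\begin{proposition}[Cancellation]\label{prop:cancel}
Let $g^0,g^1\in L^2(dx\,dv)$ be $\cC_r$-valued, let $\tau\ge0$, and let $a=a(x)$ be Lipschitz with $|a|\le A$. Then
\begin{multline*}
\Bigl|\iint a\,\Lambda_r(g^1)\,S_\tau g^0\,dv\,dx\Bigr|\\
\le\frac CL(1+\tau)^3\Bigl(\|g^1-S_\tau g^0\|^2+[g^0]_r^2+[g^1]_r^2+r^2\|\nabla a\|_{L^\infty}^2\|g^1\|^2\Bigr).
\end{multline*}
\end{proposition}

\begin{proof}
Let $r=1$. Fix $w\in\R^n$, and put $\xi=v-w$ and $g^w(x,v)=g^0(x-\tau w,v)$. Then $S_\tau g^0(x,v)=g^w(x-\tau\xi,v)$. Let $j$ be a smooth even function on $\R^d$, supported in the unit ball and with integral one. Treating $|k|\le1$ and $|k|\ge1$ separately, we see that
\begin{align*}
\bigl|e^{-i\tau k\cdot\xi}-\hat j(k)(1-i\tau k\cdot\xi)\bigr|\le C(1+\tau)^2\la\xi\ra^2m(k),
\end{align*}
where $\hat j(k)=\int e^{-ik\cdot y}j(y)\,dy$. Hence $\iint a\Lambda^w(g^1)S_\tau g^0\,dv\,dx=I_w+R_w$, where
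\begin{align*}
I_w&=\iiint a(x)\bigl(j(y)-\tau\xi\cdot\nabla j(y)\bigr)\Lambda^w(g^1(x))\,g^w(x-y)\,dv\,dy\,dx,\\
|R_w|&\le C(1+\tau)^2\bigl[\la\xi\ra^{n+3}a\Lambda^w(g^1)\bigr]_1\bigl[\la\xi\ra^{-n-1}g^0\bigr]_1 .
\end{align*}

\noindent$\bullet$ \textbf{Estimate of $R_w$.} We use \eqref{eq:c2} for the increments of $g^1$, and once more with $p'=0$. This gives
\begin{align*}
|R_w|\le\frac CL(1+\tau)^2\Bigl(\bigl[\la\xi\ra^{-n-1}g^1\bigr]_1^2+\|\nabla a\|_{L^\infty}^2\|\la\xi\ra^{-n-1}g^1\|^2+\bigl[\la\xi\ra^{-n-1}g^0\bigr]_1^2\Bigr).
\end{align*}

\noindent$\bullet$ \textbf{Estimate of $I_w$.} Since $g^w(x-y,\cdot)\in\cC_1$, estimate \eqref{eq:c3} gives
\begin{align*}
|I_w|\le\frac CL(1+\tau)\int_{|y|\le1}\int\bigl|g^1(x)-g^w(x-y)\bigr|_w^2\,dx\,dy .
\end{align*}
We add and subtract $S_\tau g^0(x)$, and use $|e^{-i\tau k\cdot\xi}-e^{-ik\cdot y}|^2\le C(1+\tau)^2\la\xi\ra^2m(k)$. The result is
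\begin{align*}
|I_w|\le\frac CL(1+\tau)^3\Bigl(\|\la\xi\ra^{-n-1}(g^1-S_\tau g^0)\|^2+\bigl[\la\xi\ra^{-n}g^0\bigr]_1^2\Bigr).
\end{align*}
Finally we integrate in $w$. As $\int\la v-w\ra^{-2n}dw$ is a finite constant, the proposition follows.
\end{proof}

\section{Production of entropy at high levels}\label{sec:key}

We can now estimate \eqref{eq:price}. In this section the fields of $\bar M$ satisfy \eqref{eq:ref}, but they need not solve the Euler system.

\begin{proposition}\label{prop:key}
Let $f$ be a mild solution on $[0,t_1]$, with $0<\eps\le1$, or with $\eps>0$ arbitrary if $\kappa=0$. Let $0\le a(t,x)\le A$ and $|\nabla_xa|\le\kappa$. Set
\begin{align}\label{eq:X}
X=X(t_1)=\sup_{[0,t_1]}H+\frac1\eps\int_0^{t_1}\!\!\int D\,dx\,dt+\eps\kappa^2(1+t_1)(1+H(0)).
\end{align}
Then, with $C$ independent of $L$, $\eps$, $t_1$ and $f$,
\begin{align}\label{eq:key}
\frac1\eps\int_0^{t_1}\!\!\iint a\,\bigl(\beta(G)-\beta(f)\bigr)\,dv\,dx\,dt\le\frac CL\,X .
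\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1: Rescaling and notation.}
We measure $t$ and $x$ in units of $\eps$, and keep the measure on the torus normalized. The relaxation time becomes $1$ and the final time becomes $t_2=t_1/\eps$. The spatial gradients of $a$ and of the reference fields are now at most $\eps\kappa$. With $\cD(t)=\int D\,dx$, we have $\int_0^{t_2}\cD\,dt\le X$.

Call $(t,x)$ \emph{good} if $\rho>0$ and $|\Theta/T-I|\le1/2$. At such a point $\frac12TI\le\cT\le\frac32TI$, by \eqref{eq:L}. At all other points $\rho\le CD$, by Lemma~\ref{lem:D}. For $t>0$ define
\begin{align*}
\Gamma(t)=G(t)\mathbf 1_{\rm good},\qquad Z(t)=\sqrt{G(t)},\qquad\cD_*(t)=\cD(t).
\end{align*}
At the initial time we set instead
\begin{align*}
\Gamma(0)=\bar M(0),\qquad Z(0)=\sqrt{f_0},\qquad\cD_*(0)=H(0).
\end{align*}
In both cases,
\begin{align}\label{eq:close}
\|Z(t)-\sqrt{f(t)}\|^2+\|\sqrt{\Gamma(t)}-\sqrt{f(t)}\|^2\le C\cD_*(t).
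\end{align}
Let $\pi_t(d\sigma)=e^{-t}\delta_0(d\sigma)+e^{-(t-\sigma)}d\sigma$, a probability measure on $[0,t]$. The mild formulation reads
\begin{align}\label{eq:duh}
f(t)=\int\bigl(S_{t-\sigma}Z(\sigma)\bigr)^2\,\pi_t(d\sigma).
\end{align}
Define
\begin{align*}
g_r(t)=W_r\Gamma(t),\qquad\psi_r(t)=\int S_{t-\sigma}g_r(\sigma)\,\pi_t(d\sigma),\qquad\bar g_r(t)=W_r\bar M(t).
\end{align*}
Then $g_r$ is $\cC_r$-valued, and $(\partial_t+v\cdot\nabla_x)\psi_r=g_r-\psi_r$ with $\psi_r(0)=\bar g_r(0)$.

Where $\Gamma=e^{s-Q}\ne0$ put $\Lambda=\ell(s,Q)\sqrt\Gamma$, and put $\Lambda=0$ elsewhere. At a point that is not good, the linear term in Proposition~\ref{prop:lin} is at most $C\rho/L\le CD/L$. Hence \eqref{eq:key} will follow from
\begin{align}\label{eq:goal}
-\int_0^{t_2}\!\!\iint a\,\Lambda\sqrt f\,dv\,dx\,dt\le\frac CL\,X .
\end{align}

\medskip\noindent\textbf{Step 2: Almost invariance along characteristics.}
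Along almost every characteristic we have $f'=G-f$. On a time interval $[\sigma,t]$ of length at most one, this implies $\int_\sigma^t(f+G)\le Cf(t)$. Therefore
\begin{align*}
|f(t)-f(\sigma)|^2\le Cf(t)\int_\sigma^t(\sqrt G-\sqrt f)^2,\qquad\text{and so}\qquad\bigl|\sqrt{f(t)}-\sqrt{f(\sigma)}\bigr|^2\le C\int_\sigma^t(\sqrt G-\sqrt f)^2 .
\end{align*}
We sum over unit intervals, integrate in $(x,v)$, and use Lemma~\ref{lem:D} and \eqref{eq:close}. For $0\le\sigma\le t$ we obtain
\begin{align}\label{eq:flight}
\|S_{t-\sigma}\sqrt{\Gamma(\sigma)}-\sqrt{f(t)}\|^2+\|S_{t-\sigma}Z(\sigma)-\sqrt{f(t)}\|^2\le C\cD_*(\sigma)+C(1+t-\sigma)\int_\sigma^t\cD .
\end{align}
For $t>0$ let $\Delta(t,\sigma)=\cD(t)+\cD_*(\sigma)+(1+t-\sigma)\int_\sigma^t\cD$. Fubini's theorem and the exponential decay of $\pi_t$ give
\begin{align}\label{eq:Delta}
\int_0^{t_2}\!\!\int(1+t-\sigma)^3\Delta(t,\sigma)\,\pi_t(d\sigma)\,dt\le CX .
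\end{align}

Since $d<n$, the point $x-(t-\sigma)v$ does not depend on $v_n$. We may therefore apply Lemma~\ref{lem:line} to $\Gamma(t,x,\cdot)$ and $\Gamma(\sigma,x-(t-\sigma)v,\cdot)$ for each fixed $(x,v_1,\dots,v_{n-1})$. This application of Lemma~\ref{lem:line}, repeated below, is our only use of $d<n$. With \eqref{eq:close} and \eqref{eq:flight} it gives
\begin{align}\label{eq:gflight}
\int_0^\infty\|g_r(t)-S_{t-\sigma}g_r(\sigma)\|^2\frac{dr}r\le C\|\sqrt{\Gamma(t)}-S_{t-\sigma}\sqrt{\Gamma(\sigma)}\|^2\le C\Delta(t,\sigma).
\end{align}
By Jensen's inequality and \eqref{eq:Delta},
\begin{align}\label{eq:source}
\int_0^\infty\!\!\int_0^{t_2}\|g_r-\psi_r\|^2dt\,\frac{dr}r\le CX .
\end{align}
The same argument, with $\bar M(t)$ in place of $\Gamma(t)$ and with $\|\sqrt{f(t)}-\sqrt{\bar M(t)}\|^2\le H(t)$, shows that
\begin{align}\label{eq:end}
\int_0^\infty\|\psi_r(t)-\bar g_r(t)\|^2\frac{dr}r\le CX\qquad\text{for every }t\in[0,t_2].
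\end{align}

\medskip\noindent\textbf{Step 3: Spatial increments.}
The function $\bar g_r$ vanishes unless $c\le r\le C$. The map $x\mapsto\bar g_r(t,x,\cdot)\in L^2(dv)$ has Lipschitz constant at most $C\eps\kappa$, on a torus of side $1/\eps$. Thus $[\bar g_r]_r\le C\eps\kappa$, and $\bar g_r$ is within $C\kappa$ of its spatial mean. Since $P_r$ is self-adjoint and annihilates functions independent of $x$, we get $|(P_r\bar g_r,\bar g_r)|\le C\eps\kappa^2$. Moreover,
\begin{align*}
|(P_r\psi_r,\psi_r)|\le|(P_r\bar g_r,\bar g_r)|+C[\bar g_r]_r^2+C\|\psi_r-\bar g_r\|^2 .
\end{align*}
We apply Proposition~\ref{prop:comm} for each $r$ and integrate against $dr/r$. By \eqref{eq:source} and \eqref{eq:end},
\begin{align}\label{eq:incr}
\int_0^\infty\Bigl([g_r(0)]_r^2+\int_0^{t_2}[g_r(t)]_r^2\,dt\Bigr)\frac{dr}r\le CX .
\end{align}

Next, the total energy is conserved. It is at most $C(1+H(0))$, by Young's inequality $c|v|^2f\le h(f|\bar M)+\bar Me^{c|v|^2}$. Hence
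\begin{align}\label{eq:lip}
\int_0^\infty\!\!\int_0^{t_2}(\eps\kappa r)^2\|g_r\|^2dt\,\frac{dr}r\le C\eps^2\kappa^2\int_0^{t_2}\!\!\int\rho T\,dx\,dt\le CX .
\end{align}
We now use Proposition~\ref{prop:cancel} with $g^1=g_r(t)$, $g^0=g_r(\sigma)$ and $\tau=t-\sigma$, and integrate against $\pi_t(d\sigma)\,dt\,dr/r$. By \eqref{eq:Delta}, \eqref{eq:gflight}, \eqref{eq:incr} and \eqref{eq:lip},
\begin{align}\label{eq:mainpart}
\int_0^\infty\!\!\int_0^{t_2}\Bigl|\iint a\,\Lambda_r(g_r)\,\psi_r\,dv\,dx\Bigr|\,dt\,\frac{dr}r\le\frac CL\,X .
\end{align}

\medskip\noindent\textbf{Step 4: Approximation of $\sqrt f$ from below.}
Fix $t>0$. In this step, unprimed quantities are evaluated at $(t,x,v)$ and primed ones at $(\sigma,x-(t-\sigma)v,v)$. Define
\begin{align*}
\alpha=\int_0^\infty\omega_1(\sqrt\vartheta/r)\,\omega(\sqrt{\vartheta'}/r)\,\frac{dr}r\quad\text{if }\Gamma\ne0\text{ and }\Gamma'\ne0,\qquad\alpha=0\quad\text{otherwise},
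\end{align*}
and let $\Psi=\int\alpha Z'\,\pi_t(d\sigma)$. Then $0\le\alpha\le1$, so $0\le\Psi\le\sqrt f$ by \eqref{eq:duh}.

The variance of $\alpha Z'$ under $\pi_t$ is at most its mean square deviation from $\sqrt\Gamma$. Consequently,
\begin{align*}
f-\Psi^2\le\int\Bigl((1-\alpha^2)Z'^2+(\alpha Z'-\sqrt\Gamma)^2\Bigr)\pi_t(d\sigma)\le C\int\Bigl(\mathbf 1_{\{\alpha<1\}}\Gamma+(Z'-\sqrt\Gamma)^2\Bigr)\pi_t(d\sigma).
\end{align*}
The number $\alpha$ does not depend on $v_n$. If $\alpha<1$ and $\Gamma\ne0$, then either $\Gamma'=0$ or $|\ln(\vartheta/\vartheta')|\ge1$. By \eqref{eq:line1}, it follows that $\int\mathbf 1_{\{\alpha<1\}}\Gamma\,dv_n\le C\int(\sqrt\Gamma-\sqrt{\Gamma'})^2dv_n$. Step 2 now gives
\begin{align*}
\int_0^{t_2}\!\!\iint(f-\Psi^2)\,dv\,dx\,dt\le CX .
\end{align*}
Both $\sqrt f(\sqrt f-\Psi)$ and $(\sqrt f-\Psi)^2$ are at most $f-\Psi^2$. Since $\sqrt f-\Psi\ge0$, the one-sided bound in \eqref{eq:ell} yields
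\begin{align*}
-\Lambda(\sqrt f-\Psi)\le\frac CL\sqrt\Gamma\,(\sqrt f-\Psi)\le\frac CL\Bigl(2(f-\Psi^2)+(\sqrt\Gamma-\sqrt f)^2\Bigr).
\end{align*}
As $0\le a\le A$, we conclude that
\begin{align}\label{eq:signpart}
-\int_0^{t_2}\!\!\iint a\,\Lambda(\sqrt f-\Psi)\,dv\,dx\,dt\le\frac CL\,X .
\end{align}

\medskip\noindent\textbf{Step 5: Conclusion.}
Since $\omega=1$ on the support of $\omega_1$, we have $\Lambda_r(g_r)=\omega_1(\sqrt\vartheta/r)\Lambda$. Also $\alpha Z'=\alpha\sqrt{\Gamma'}$ for $\sigma>0$. Therefore
\begin{align}\label{eq:split}
\Lambda\Psi=\int_0^\infty\Lambda_r(g_r)\,\psi_r\,\frac{dr}r+e^{-t}\,\alpha|_{\sigma=0}\,\Lambda\,S_t\bigl(\sqrt{f_0}-\sqrt{\bar M(0)}\bigr).
\end{align}
The first term is controlled by \eqref{eq:mainpart}. For the second, recall that $\Lambda=0$ unless $s>s_0$. If $s>s_0$, then $\Gamma\ge4\bar M$ on $\{Q\le1\}$, and this set carries a fixed fraction of the mass of $\Gamma$. Hence
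\begin{align*}
\|\Lambda(t)\|^2\le\frac C{L^2}\iint\mathbf 1_{\{s>s_0\}}\Gamma\,dv\,dx\le\frac C{L^2}\|\sqrt{\Gamma(t)}-\sqrt{\bar M(t)}\|^2\le\frac C{L^2}\bigl(\cD(t)+H(t)\bigr).
\end{align*}
The contribution of the second term in \eqref{eq:split} is thus at most
\begin{align*}
\frac CL\int_0^{t_2}e^{-t}\sqrt{\cD(t)+H(t)}\,\sqrt{H(0)}\,dt\le\frac CL\,X .
\end{align*}
Together with \eqref{eq:signpart}, this proves \eqref{eq:goal}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We return to the original variables and write $Y=\partial_t+v\cdot\nabla_x$. Along almost every characteristic, a mild solution is absolutely continuous and stays positive once it is positive. By convexity, we have along these characteristics
\begin{align}\label{eq:renorm}
\eps Y(f\ln f)\le G\ln G-f\ln f,\qquad\eps Y\beta(f)\le\beta(G)-\beta(f).
\end{align}
The right-hand sides are integrable in $(t,x,v)$, since $\int G\ln G\,dv\le\int f\ln f\,dv$ and the energy is finite. For the same reason, $X$ in \eqref{eq:X} is finite.

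Let $\bar M$ be as in Theorem~\ref{thm:euler}, and let $\bar s$ be its level. Set
\begin{align*}
a=A-\bar T,\qquad\beta_0(y)=y\ln y-\beta(y),\qquad\Phi=\tfrac12|v-\bar U|^2-\bar T(\bar s+1).
\end{align*}
Our modulated entropy is
\begin{align}\label{eq:E}
\mathcal E(t)=\iint\bigl(\bar T\,h(f|\bar M)+a\beta(f)\bigr)dv\,dx=\iint\bigl(\bar T\beta_0(f)+A\beta(f)+\Phi f+\bar T\bar M\bigr)dv\,dx .
\end{align}
By \eqref{eq:betah}, we have $A^{-1}H\le\mathcal E\le AH$.

In the second form of $\mathcal E$, both $\beta(f)$ and $|v|^2f$ have constant coefficients, while $\beta_0$ grows only linearly at infinity. By \eqref{eq:euler} and \eqref{eq:ref},
\begin{align}\label{eq:Y}
|Y\bar T|\le C\kappa\la v\ra,\qquad|Y\Phi|\le C\kappa\la v\ra^2 .
\end{align}
So no moment of order three appears in
\begin{align*}
R[f]=\int\bigl(\beta_0(f)\,Y\bar T+f\,Y\Phi+Y(\bar T\bar M)\bigr)dv .
\end{align*}

\begin{lemma}\label{lem:R}
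Let $\fe(t,x)=\int h(f|\bar M)\,dv$. Almost everywhere,
\begin{align*}
|R[f]|\le C_L\kappa\,(\fe+\sqrt D),\qquad\int\la v\ra^2|f-\bar M|\,dv\le C(\fe+\sqrt\fe).
\end{align*}
\end{lemma}

\begin{proof}
Let $M'$ be a Maxwellian whose fields lie within a small constant distance of the reference fields. In particular $M'\le e^{s_0}$, so $\beta_0(M')=M'\ln M'$. Therefore
\begin{align*}
R[M']=\int h(M'|\bar M)\,Y\bar T\,dv-\bar T\int(M'-\bar M)\,Y\ln\bar M\,dv .
\end{align*}
The Euler equations state that $\int(1,v,|v|^2)\bar M\,Y\ln\bar M\,dv=0$. The first variation of $M'$ at $\bar M$ is $\bar M$ times a combination of $1$, $v$ and $|v|^2$. Hence both integrals are of second order:
\begin{align}\label{eq:RM}
|R[M']|\le C\kappa\,|(\rho',U',T')-(\bar\rho,\bar U,\bar T)|^2 .
\end{align}

Choose $K_1\ge1$ so that $\la v\ra^2M'\le K_1e^{-|v|}$ for all such $M'$, and so that $\ln(K_1e^{-|v|}/\bar M)\ge1+c\la v\ra^2$. We split the velocity space in two.

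On $\{f>K_1e^{-|v|}\}$ we have $M'\le f$, $|\beta_0(f)|+|\beta_0(M')|\le C_L\la v\ra f$ and $\la v\ra^2f\le Ch(f|\bar M)$.

On the complement, both $f$ and $M'$ are at most $K_1e^{-|v|}$. The mean value theorem, applied to $z\mapsto\beta_0(z^2)$ and $z\mapsto z^2$, gives
\begin{align*}
|\beta_0(f)-\beta_0(M')|+|f-M'|\le C_Le^{-|v|/4}|\sqrt f-\sqrt{M'}| .
\end{align*}
Altogether,
\begin{align}\label{eq:diff}
\int\Bigl(\la v\ra|\beta_0(f)-\beta_0(M')|+\la v\ra^2|f-M'|\Bigr)dv\le C_L\bigl(\fe+\|\sqrt f-\sqrt{M'}\|_v\bigr).
\end{align}
Taking $M'=\bar M$ and $L=1$, we get the second claim.

For the first claim, let $\fe_0$ be a small constant. If $\fe\ge\fe_0$, take $M'=\bar M$. Since $R[\bar M]=0$, estimates \eqref{eq:Y} and \eqref{eq:diff} give $|R[f]|\le C_L\kappa(\fe+\sqrt\fe)\le C_L\kappa\fe$. If $\fe<\fe_0$, we use
\begin{align*}
\fe\ge\int h(M|\bar M)\,dv=h(\rho|\bar\rho)+\rho\,\frac{|U-\bar U|^2}{2\bar T}+\frac n2\rho\Bigl(\frac T{\bar T}-1-\ln\frac T{\bar T}\Bigr).
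\end{align*}
Thus $|(\rho,U,T)-(\bar\rho,\bar U,\bar T)|^2\le C\fe$, and we may take $M'=M$. The claim follows from \eqref{eq:Y}, \eqref{eq:RM}, \eqref{eq:diff} and Lemma~\ref{lem:D}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:euler}.}
Here the constants may also depend on $T_*$. We differentiate the integrand of \eqref{eq:E} along characteristics. We use \eqref{eq:renorm}, the signs $\bar T>0$ and $a\ge0$, and the identity $\int\Phi(G-f)\,dv=0$. All terms are integrable, by \eqref{eq:Y} and \eqref{eq:diff}. For $0\le t_1\le T_*$ we obtain
\begin{align*}
\mathcal E(t_1)+\frac1\eps\int_0^{t_1}\!\!\int\bar TD\,dx\,dt\le\mathcal E(0)+\int_0^{t_1}\!\!\int R[f]\,dx\,dt+\frac1\eps\int_0^{t_1}\!\!\iint a\bigl(\beta(G)-\beta(f)\bigr)dv\,dx\,dt .
\end{align*}
By Lemma~\ref{lem:R} and Young's inequality,
\begin{align*}
|R[f]|\le C_L\fe+\frac D{2A\eps}+C_L\eps\kappa^2 .
\end{align*}
The last term of the entropy inequality is at most $CX(t_1)/L$, by Proposition~\ref{prop:key}. Since $X$ is nondecreasing and $\eps\kappa^2\le A^2$, we arrive at
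\begin{align*}
X(t_1)\le CH(0)+C_L\eps\kappa^2+C_L\int_0^{t_1}X(t)\,dt+\frac CL\,X(t_1).
\end{align*}
The constant $C$ does not depend on $L$. We fix $L\ge2C$ and absorb the last term. Gronwall's lemma gives \eqref{eq:main}. The estimate in $L^1_2$ follows by integrating the second bound of Lemma~\ref{lem:R} in $x$. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:tail}.}
Take $\bar M=\mu$, $A=1$, $\kappa=0$ and $a=1$. The first inequality in \eqref{eq:renorm} and the conservation of mass and energy give $X\le2H(0)$. The second inequality and Proposition~\ref{prop:key} then give
\begin{align*}
\iint\beta(f(t))\,dv\,dx\le\iint\beta(f_0)\,dv\,dx+\frac CL\,H(0).
\end{align*}
We have $y-s_0-L\le\chi(y)\le y_+^2/L$. Hence $\beta(y)\le y(\ln_+y)^2/L$ for all $y$, and $\beta(y)\ge\frac12y\ln y$ when $\ln y\ge2(1+s_0+L)$. For $K\ge K_0=4(1+s_0)$, choose $L=K/4$. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:acoustic}.}
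We use the classical theory of symmetric hyperbolic systems \cite[Chapter 2]{Maj}. For small $\gamma_\eps$, the solution of \eqref{eq:euler} with data $(1,0,1)+\gamma_\eps(\varrho,w,\phi)|_{t=0}$ is smooth on $[0,T_*]$. It equals $(1,0,1)+\gamma_\eps(\varrho,w,\phi)+O(\gamma_\eps^2)$ in $C^1$. So it satisfies \eqref{eq:ref} with $A=2$ and $\kappa=O(\gamma_\eps)$. Theorem~\ref{thm:euler} gives
\begin{align*}
\sup_tH(t)=o(\gamma_\eps^2)+O(\eps\gamma_\eps^2),\qquad\text{hence}\qquad\sup_t\|f^\eps-\bar M\|_{L^1_2}=o(\gamma_\eps).
\end{align*}
Expanding $\bar M$ to first order in $\gamma_\eps$ completes the proof. \qed

\end{document}
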